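# Inapproximability of braided quantum circuit optimization in the surface code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fault-tolerant quantum computation with the surface code is expensive, and much of its cost is decided when a compiler places logical qubits and schedules gates. For defect braiding with qubits on a line, Wasa et al. formalized depth minimization as the problem MinBraiding and proved it NP-complete. This leaves open whether an efficient compiler can always come close to the optimal depth. In this paper, we show that it cannot unless P = NP. For some constant $c$, it is NP-hard to approximate the minimum depth of an $N$-gate circuit within a factor $N^{1/(\log\log N)^c}$, even if every gate is a two-qubit CNOT. In particular, no constant or polylogarithmic ratio is achievable. The proof is a reduction from depth-three Minimum Monotone Satisfying Assignment that preserves approximation ratios up to a factor of 12. The hardness persists when commuting gates may be reordered, and on two-dimensional arrays of bounded width.

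**Index terms:** Braiding circuits, cutwidth, fault-tolerant quantum computation, hardness of approximation, quantum circuit optimization, surface code

## 1 Introduction

Most proposed applications of quantum computers need more operations than unprotected hardware can perform reliably, so they will have to run on encoded qubits. The surface code is a leading choice of encoding because it tolerates a high error rate and uses only nearest-neighbor measurements [1, 2]. Two logical qubits in this code can be entangled by defect braiding [2] or by lattice surgery [3].

In either method, a logical gate occupies a region of the device while it runs. Gates on different qubits can therefore obstruct each other, and the running time depends on where the qubits are placed. Several practical optimizers for braided circuits are available [4, 5, 6], and it is natural to ask what any such optimizer can guarantee.

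Earlier complexity results concern exact optimization. Herr, Nori and Devitt [7] proved NP-hardness for a lattice surgery layout problem, and Molavi et al. [8] did so for surface code mapping and routing. The work closest to ours is that of Wasa et al. [9]. They introduced MinBraiding, in which the qubits are arranged on a line and each gate blocks the interval that it spans, and proved that it is NP-complete. Their reduction uses gates on many qubits and separates depth $h$ from depth $h+1$, where $h$ grows with the instance. They conclude that heuristics and approximation algorithms are needed. When the qubit order is fixed, the problem is a case of mixed interval graph coloring, for which Gutowski et al. [10] give hardness results and an approximation algorithm. To our knowledge, no earlier result excludes even a factor-1.01 approximation for MinBraiding.

In this paper, we prove that MinBraiding is NP-hard to approximate within the almost polynomial factor $N^{1/(\log\log N)^c}$, where $N$ is the number of gates. Only two-qubit gates are needed. Under the sliding scale conjecture [11], the factor becomes $N^{\varepsilon}$ for a constant $\varepsilon>0$. We also remove the assumption in [9] that gates on a common qubit never commute, and we cover the bi-linear arrays whose complexity was left open there, in a model specified below.

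The reduction in [9] pins down the qubit order and encodes a formula in the schedule. Ours encodes the formula in the qubit order. We cut the circuit into blocks that must run one after another, so the depth is essentially a sum, over blocks, of the largest congestion along the line. Each block is associated with a variable. Because a block pays only for its most congested point, many clauses at different places can use the same variable for a single charge. The main difficulty is to stop a layout from spreading this charge thinly over many variables. We prevent this by forcing many copies of each clause through one point of the line.

## 2 Problem definition

We use the model of [9]. Write $[k]=\{1,\dots,k\}$ and $\langle k\rangle=\{0,\dots,k-1\}$. Logarithms are to base 2.

Let $V$ be a set of $n$ logical qubits. A *gate* is a subset of $V$, and a *circuit* $\mathcal R$ is a sequence of gates, possibly with repetitions. The partial order on gates is generated by letting $X$ precede $X'$ whenever they share a qubit and $X$ occurs earlier. A *qubit order* is a bijection $\pi:V\to[n]$. The *span* of a gate $X$ is the integer interval from $\min\pi(X)$ to $\max\pi(X)$.

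A *packing* of height $h$ consists of a qubit order $\pi$ and a map $\mu$ that gives each gate a *level* in $[h]$, subject to two conditions.

- **(i) Horizontal condition.** Any two gates on the same level have disjoint spans with at least one position between them.
- **(ii) Vertical condition.** If $X$ and $X'$ share a qubit and $X$ occurs earlier, then $\mu(X)<\mu(X')$.

Let $h^*(\mathcal R)$ denote the minimum height of a packing. We study the optimization form of the problem.

**Problem 1 (MinBraiding).** Given a circuit $\mathcal R$, find a packing of height $h^*(\mathcal R)$.

Fix a qubit order $\pi$. For $z\in[n-1]$, *gap* $z$ lies between positions $z$ and $z+1$. A set of qubits *straddles* a gap if it has members on both sides. For a family $G$ of gates, let $w_\pi(G)$ be the largest number of gates of $G$ that straddle a single gap. For two-qubit gates, this is the cutwidth of the graph $G$ under $\pi$. A *matching* is a family of pairwise disjoint two-qubit gates.

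**Lemma 1.**

(a) In a packing with qubit order $\pi$, a family $G$ occupies at least $w_\pi(G)$ levels.

(b) A matching $M$ can be divided, in polynomial time, into at most $w_\pi(M)+2$ rows that satisfy (i).

*Proof.* Gates that straddle the same gap have intersecting spans, which gives (a).

For (b), extend each span by one position to the right. Two gates can share a row exactly when their extended spans are disjoint. If an extended span contains $z$, then the gate straddles gap $z-1$, or its left qubit is at $z$, or its right qubit is at $z-1$. So at most $w_\pi(M)+2$ extended spans contain $z$. Greedy coloring from left to right colors a family of intervals with as many colors as its largest overlap. ∎

## 3 Hardness result

We reduce from depth-three Minimum Monotone Satisfying Assignment, or $\mathrm{MMSA}_3$ [12, 13]. An instance is a formula

$$\phi=\bigwedge_{j\in\langle m\rangle}\ \bigvee_{a\in\langle r\rangle}\ \bigwedge_{y\in A_{j,a}} y$$

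over a set $Y$ of $u$ variables. The nonempty sets $A_{j,a}\subseteq Y$ are the *terms* of *clause* $j$. A set $Z\subseteq Y$ *satisfies* $\phi$ if it contains a term of every clause, and $\mathrm{opt}(\phi)$ is the minimum size of such a set. By repeating terms and clauses, we may assume that every clause has exactly $r$ terms and that $m$ is a power of two. The problem is equivalent to Red-Blue Set Cover; see [14].

The hardness of $\mathrm{MMSA}_3$ comes from probabilistically checkable proofs (PCPs). The following argument is due in essence to Dinur and Safra [15], and Hirahara [16] uses a version of it with the PCP quoted below. We include it to fix the parameters.

**Lemma 2.** Suppose that a language has a PCP verifier that, on inputs of length $\nu$, uses $O(\log\nu)$ random bits, makes $q$ queries over an alphabet $\Sigma$ of polynomial size, and has perfect completeness and soundness error $\delta$. Suppose also that the accepting answer tuples for each random string can be listed in polynomial time. Then each input can be mapped in polynomial time to a pair $(\phi,\kappa)$ such that $\mathrm{opt}(\phi)\le\kappa$ for Yes-inputs and $\mathrm{opt}(\phi)\ge\delta^{-1/q}\kappa$ for No-inputs.

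*Proof.* Index the random strings by $j\in\langle m\rangle$, let $v(j,i)$ be the $i$th location queried on string $j$, and put $\kappa=mq$. We may assume that every $j$ has an accepting tuple, since otherwise the input can be rejected outright.

Introduce a variable $y_{j,i,\sigma}$ for each $j\in\langle m\rangle$, $i\in[q]$ and $\sigma\in\Sigma$, and put $Y(v,\sigma)=\{y_{j,i,\sigma}: v(j,i)=v\}$. For each accepting tuple $(\sigma_1,\dots,\sigma_q)$ of $j$, give clause $j$ the term $\bigcup_i Y(v(j,i),\sigma_i)$. If a proof $\Pi$ is always accepted, then $\bigcup_v Y(v,\Pi(v))$ satisfies $\phi$ and has size $\kappa$.

Now consider a No-input and a satisfying set $Z$. For each queried location $v$, the list $\Gamma_v=\{\sigma:Y(v,\sigma)\subseteq Z\}$ is nonempty. Let $s_j$ be the mean of $|\Gamma_{v(j,i)}|$ over $i\in[q]$, so that $|Z|\ge q\sum_j s_j$. Choose each proof symbol independently and uniformly from its list. Since $Z$ contains a term of clause $j$, the verifier accepts on string $j$ with probability at least $\prod_i|\Gamma_{v(j,i)}|^{-1}$. This is at least $s_j^{-q}$ by the inequality of arithmetic and geometric means. By convexity,

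$$\delta\ \ge\ \frac1m\sum_j s_j^{-q}\ \ge\ \left(\frac{|Z|}{\kappa}\right)^{-q}.\qquad ∎$$

Dinur, Harsha and Kindler [17, Theorem 5.1] prove that every language in NP has a verifier with $O(\log\nu)$ random bits, $q=O(\log\log\nu)$ queries, answers of $O(\log\nu)$ bits, perfect completeness, and soundness error $\delta\le\nu^{-1/(\log\log\nu)^{c_0}}$ for a constant $c_0$. Their verifier is projective: in an accepting run, the first answer determines the others. The accepting tuples can therefore be listed in polynomial time. Lemma 2 applies, and for a constant $c_1$ and all large $\nu$ it gives the gap

$$\delta^{-1/q}\ \ge\ \nu^{1/(\log\log\nu)^{c_1}}.\tag{1}$$

We now construct a circuit $\mathcal R(\phi)$ from an arbitrary instance $\phi$. For a power of two $T\ge2$, set

$$L=mT,\qquad n=m^2T^3,\qquad b=\log n,\qquad B=2b(r+2)+3.$$

Take the smallest such $T$ with

$$T\ge uB.\tag{2}$$

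Since $B=O(r\log(mT))$, this $T$ is polynomial in $m$, $r$ and $u$. The qubits are the $n$ tuples

$$(j,p,\ell,t)\in\langle m\rangle\times\langle T\rangle\times\langle L\rangle\times\langle T\rangle.$$

The circuit is built from three kinds of gadgets.

**(1) Clause gadgets.** The gadget for clause $j$ uses the qubits with first coordinate $j$. Define the *bundles* and *slices*

$$W(j,p,\ell)=\{(j,p,\ell,t):t\in\langle T\rangle\},\qquad S(j,p)=\bigcup_{\ell\in\langle L\rangle}W(j,p,\ell).$$

For each $\ell$, the bundles $W(j,0,\ell),\dots,W(j,T-1,\ell)$ form a *track*. Consecutive bundles of a track are joined by a *link* of $T$ gates,

$$\Lambda(j,p,\ell)=\big\{\{(j,p-1,\ell,t),\,(j,p,\ell,t)\}:t\in\langle T\rangle\big\},\qquad 1\le p<T.$$

This link *carries* the term $A_{j,\,p\bmod r}$.

If the two bundles of a link are interleaved, its gates can run almost simultaneously. If they lie on opposite sides of a gap, the link needs $T$ levels. Separating them in this way corresponds to choosing the term that the link carries.

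**(2) Variable gadgets.** For $y\in Y$, $\ell\in\langle L\rangle$ and $e\in\{0,1\}$, let $M(y,\ell,e)$ be the union of all links $\Lambda(j,p,\ell)$ that carry a term containing $y$ and have $p\equiv e\pmod 2$. Here $j$ ranges over all clauses. The parity restriction makes $M(y,\ell,e)$ a matching. There are $2uL$ of these matchings, and some may be empty.

**(3) Synchronizing gadgets.** Number the qubit $(j,p,\ell,t)$ by

$$x=((jT+p)L+\ell)T+t\ \in\langle n\rangle.$$

For $i\in[b]$, define the matching

$$F_i=\big\{\{x,\,x+2^{i-1}\}: x\in\langle n\rangle,\ 2^i \text{ divides } x\big\}.$$

The union $F=F_1\cup\dots\cup F_b$ is the binomial tree on all qubits, and $F_b$ consists of the single gate $\{0,n/2\}$.

By induction on $i$, any $2^i$ consecutive numbers starting at a multiple of $2^i$ induce a connected subgraph of $F$. In particular, every bundle and every slice is connected in $F$. This gadget both separates the variable gadgets in time and limits how much the bundles and slices can overlap in space.

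**Construction.** For each of the $2uL$ matchings $M=M(y,\ell,e)$, form the *block*

$$F_b,\ F_{b-1},\ \dots,\ F_1,\ M,\ F_1,\ \dots,\ F_{b-1},\ F_b,$$

listing the gates within each matching in any order. The circuit $\mathcal R(\phi)$ is the concatenation of all blocks. It has at most $5uLn$ gates, each on two qubits, and it can be constructed in polynomial time.

**Lemma 3.** In every packing of $\mathcal R(\phi)$, different blocks occupy disjoint sets of levels.

*Proof.* Every qubit belongs to a gate of $F_1$. For $i<b$, every gate of $F_i$ shares its lower-numbered qubit with a gate of $F_{i+1}$. Repeated use of (ii) shows that each gate of a block has level at most that of the block's last gate, and at least that of its first gate. The last gate of one block and the first gate of the next both act on $\{0,n/2\}$, so (ii) places the former strictly below the latter. ∎

We first turn a satisfying set into a packing.

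**Lemma 4.** If $Z$ satisfies $\phi$, then $h^*(\mathcal R(\phi))\le 6LT|Z|$.

*Proof.* For each $j$, choose $a_j$ with $A_{j,a_j}\subseteq Z$, and put $g_j(p)=\lfloor (p-a_j)/r\rfloor$. Then $g_j(p)\ne g_j(p-1)$ exactly when $p\equiv a_j\pmod r$. Let $\pi$ sort the qubits $(j,p,\ell,t)$ lexicographically by the key

$$(j,\ g_j(p),\ \ell,\ t,\ p).$$

Call the set of qubits with given values of $j$ and $g_j(p)$ a *cell*. Each cell occupies consecutive positions and is a union of at most $r$ slices.

We claim that $w_\pi(F_i)\le r$ for every $i$. There are two cases.

- If $2^i\le LT$, each gate of $F_i$ lies within one slice. On a single slice, $\pi$ agrees with the numbering by $x$, so the gates of $F_i$ in that slice have disjoint spans. All gates of $F_i$ that straddle a given gap lie in one cell, so there are at most $r$ of them.
- If $2^i>LT$, the gates of $F_i$ use only qubits with $\ell=t=0$. On these qubits, $\pi$ also agrees with the numbering by $x$, so all the spans are disjoint.

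Next consider a link $\Lambda(j,p,\ell)$ contained in $M=M(y,\ell,e)$.

- If $p\not\equiv a_j\pmod r$, each gate of the link joins two adjacent positions. Since $M$ is a matching, at most one of its gates of this kind straddles any gap.
- If $p\equiv a_j\pmod r$, then $y\in A_{j,a_j}\subseteq Z$, and the link joins two neighboring cells. For fixed $\ell$, at most one link joins a given pair of neighboring cells. Hence gates from at most two such links straddle any gap.

It follows that $w_\pi(M)\le 1$ if $y\notin Z$, and $w_\pi(M)\le 2T+1$ if $y\in Z$.

Pack the matchings of the circuit one after another using Lemma 1(b). This satisfies (i) and (ii). Each block takes at most $2b(r+2)+3=B$ levels, plus $2T$ more if its variable is in $Z$. By (2) and $|Z|\ge1$, the total height is at most

$$2uL\cdot B+2L|Z|\cdot 2T\ \le\ 2LT+4LT|Z|\ \le\ 6LT|Z|.\qquad ∎$$

The converse holds for every qubit order, including those that ignore the cell structure.

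**Lemma 5.** From any packing of $\mathcal R(\phi)$ of height $h$, one can compute in polynomial time a set of size at most $2h/(LT)$ that satisfies $\phi$.

*Proof.* Let $\pi$ be the qubit order of the packing. Suppose first that $w_\pi(F)\ge T/2$. Every block contains a copy of $F$, so Lemmas 1(a) and 3 give $h\ge 2uL\cdot T/2=uLT$. The set $Y$ itself is then small enough.

Assume from now on that $w_\pi(F)<T/2$. A bundle that straddles a gap contains a gate of $F$ straddling that gap, because the bundle is connected in $F$. Distinct bundles are disjoint, so they supply distinct gates. The same reasoning applies to slices. Therefore

$$\text{each gap is straddled by fewer than } T/2 \text{ bundles and fewer than } T/2 \text{ slices.}\tag{3}$$

*A separating gap for each clause.* For clause $j$, put

$$z_j=\min_{p\in\langle T\rangle}\ \max\pi(S(j,p)).$$

The slice attaining this minimum lies entirely to the left of gap $z_j$. Each of the other $T-1$ slices of the clause has a qubit to the right of this gap. By (3), not all of them straddle it. So clause $j$ has one slice entirely to the left of gap $z_j$ and another entirely to its right.

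*Most tracks cross at a single link.* Call $\ell\in\langle L\rangle$ *clean* if, for all $j$ and $p$, the bundle $W(j,p,\ell)$ does not straddle gap $z_j$. By (3), each clause spoils fewer than $T/2$ values of $\ell$. Since $mT/2=L/2$, more than $L/2$ values are clean.

Fix a clean $\ell$ and a clause $j$. Every bundle of the corresponding track lies wholly on one side of gap $z_j$. Both sides occur, because the track has a bundle in every slice of the clause. Thus, for some $p$, the bundles $W(j,p-1,\ell)$ and $W(j,p,\ell)$ lie on opposite sides. All $T$ gates of $\Lambda(j,p,\ell)$ then straddle gap $z_j$.

*Reading off a satisfying set.* For every $\ell$, define

$$Z_\ell=\{y\in Y:\ w_\pi(M(y,\ell,e))\ge T\text{ for some }e\in\{0,1\}\}.$$

The link just found is contained in $M(y,\ell,p\bmod 2)$ for every $y\in A_{j,\,p\bmod r}$, so this term is a subset of $Z_\ell$. As $j$ was arbitrary, $Z_\ell$ satisfies $\phi$ whenever $\ell$ is clean.

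Different pairs $(y,\ell)$ correspond to different blocks. Lemmas 1(a) and 3 therefore give

$$h\ \ge\ T\sum_{\ell\in\langle L\rangle}|Z_\ell|.$$

More than $L/2$ indices are clean, so one of them has $|Z_\ell|\le 2h/(LT)$. In both cases it suffices to output the smallest satisfying set among $Y,Z_0,\dots,Z_{L-1}$. ∎

We can now state the main result.

**Theorem 1.** Restrict MinBraiding to circuits of two-qubit gates, and let $N$ denote the number of gates.

(a) Every instance $\phi$ of $\mathrm{MMSA}_3$ satisfies

$$\tfrac12\,LT\cdot\mathrm{opt}(\phi)\ \le\ h^*(\mathcal R(\phi))\ \le\ 6\,LT\cdot\mathrm{opt}(\phi),$$

and an $\alpha$-approximate packing of $\mathcal R(\phi)$ yields a $12\alpha$-approximate solution of $\phi$ in polynomial time.

(b) There is a constant $c$ such that approximating $h^*$ within a factor $N^{1/(\log\log N)^c}$ is NP-hard.

(c) If the sliding scale conjecture holds, there is a constant $\varepsilon>0$ such that approximating $h^*$ within a factor $N^\varepsilon$ is NP-hard.

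*Proof.* Part (a) combines Lemmas 4 and 5.

For (b), apply the construction to the formula from Lemma 2. A Yes-input gives $h^*\le 6LT\kappa$, and a No-input gives $h^*\ge\delta^{-1/q}LT\kappa/2$. The ratio of these bounds is $\delta^{-1/q}/12$. The reduction takes polynomial time, so $N\le\nu^C$ for a constant $C$. With $c=c_1+1$ and large $\nu$, inequality (1) gives

$$N^{1/(\log\log N)^c}\ \le\ \nu^{C/(\log\log\nu)^c}\ <\ \delta^{-1/q}/12.$$

For (c), the conjecture [11] supplies a verifier with $O(\log\nu)$ random bits, $q=O(1)$ queries, an alphabet of polynomial size, perfect completeness, and $\delta=1/\nu$. Lemma 2 then gives the gap $\nu^{1/q}$, and any $\varepsilon<1/(qC)$ works. ∎

The theorem does not depend on the simplification that gates sharing a qubit never commute. Give each CNOT a control and a target. Two CNOTs fail to commute exactly when the control of one is the target of the other. In the *commuting model*, condition (ii) is imposed only on such pairs.

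**Proposition 1.** Parts (b) and (c) of Theorem 1 also hold in the commuting model.

*Proof.* Replace every gate $\{x,x'\}$ of a circuit $\mathcal R$ by the CNOT from $x$ to $x'$, followed by the CNOT from $x'$ to $x$. Splitting each level in two packs the new circuit with height $2h^*(\mathcal R)$.

Conversely, take a packing of the new circuit in the commuting model, and give each original gate the level of its first CNOT. Condition (i) is inherited. Suppose that $X$ occurs before $X'$ and both contain a qubit $x$. The qubit $x$ is the control in one CNOT of $X$ and the target in the other. So one of these two fails to commute with the first CNOT of $X'$, and must lie below it. The two CNOTs of $X$ do not commute with each other, so the first lies below the second. In either case the first CNOT of $X$ lies below the first CNOT of $X'$, which proves (ii).

The new optimum is therefore between $h^*(\mathcal R)$ and $2h^*(\mathcal R)$. This constant loss is absorbed by adjusting $c$ and $\varepsilon$. ∎

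We next consider the quasi-2D arrangements raised in [9]. No formal model is given there, so we adopt the following one. In an *array of width $k$*, the qubits are placed at distinct sites of the grid $\mathbb Z\times[k]$, whose columns have $k$ sites each. A gate may occupy any connected set of sites containing its qubits. Gates on the same level must occupy sets that are disjoint and not adjacent, and (ii) is unchanged. Let $h_k^*(\mathcal R)$ be the minimum height over all placements, routes and schedules. The case $k=2$ is the bi-linear array.

**Proposition 2.** For every circuit, $h^*/(2k)\le h_k^*\le 2k\,h^*$. Hence, with a larger constant $c$, Theorem 1(b) holds for arrays of any fixed width.

*Proof.* Given a packing on the array, order the qubits by column, breaking ties arbitrarily. If the span of a gate contains position $z$, then its connected set meets the column of the qubit at position $z$. At most $k$ gates of one level meet a given column. So at most $2k$ extended spans from that level contain any position. As in Lemma 1(b), the level splits into $2k$ rows on the line.

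Given a packing on the line, fill the columns in the order $\pi$, with $k$ qubits per column. Let each gate occupy all columns from that of its leftmost qubit to that of its rightmost qubit. The spans on one level are disjoint, so at most $k$ of its gates use any column. After each interval of columns is extended by one to the right, the overlap is at most $2k$. Greedy coloring splits the level into $2k$ valid levels of the array.

The gap in Theorem 1(b) thus shrinks by a factor of at most $4k^2$. ∎

Finally, known algorithms limit how much further the factor in Theorem 1 can be raised.

**Proposition 3.** MinBraiding with $N$ two-qubit gates has a polynomial-time $O(\sqrt N\log N)$-approximation algorithm.

*Proof.* Regard the circuit as a multigraph on the at most $2N$ qubits that it uses. By Lemma 1(a), its cutwidth is at most $h^*$. The $O(\log^2 n)$-approximation for cutwidth of Leighton and Rao [18] finds an order $\pi$ with $w_\pi(\mathcal R)=O(h^*\log^2N)$. Unused qubits are placed at the end.

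As in the coloring bound of [10], group the gates by the length of the longest chain ending at them. There are at most $h^*$ groups, and each is a matching. Packing them in turn by Lemma 1(b) gives height $O((h^*)^2\log^2N)$. With empty rows deleted, the height is also at most $N$. It is therefore at most the geometric mean of these two bounds, which is $O(h^*\sqrt N\log N)$. ∎

## 4 Conclusion

We have strengthened the NP-completeness of MinBraiding to NP-hardness of approximation within $N^{1/(\log\log N)^c}$. The result holds for two-qubit CNOT circuits, with or without commutation, and on lines and arrays of bounded width. Unless P = NP, every polynomial-time compiler for this model produces, on some circuits, a depth that exceeds the optimum by more than any polylogarithmic factor. Stronger guarantees must rely on special structure in the circuit or on operations outside the model, such as moving qubits during the computation.

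Two questions remain open. Our polynomial lower bound is conditional, and the best achievable ratio for two-qubit gates lies between $N^{1/(\log\log N)^c}$ and $O(\sqrt N\log N)$. Any improved hardness result for $\mathrm{MMSA}_3$ would transfer through Theorem 1(a). In addition, our argument needs the device to have a small cross-section, so it does not settle the approximability of braiding on square arrays.
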